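\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\pref}[1]{\mathrel{P_{#1}}}

\title{Interview Hoarding as Truncation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the market for medical residents, interviews decide who can be
matched with whom. Manjunath and Morrill show that when doctors'
interview capacities rise and hospitals' stay fixed, a doctor gains
only if she was unmatched, blocked the original matching with her new
hospital, and had declined its invitation. We give a short proof. The
interview phase has the same effect on the match as a truncation of
everyone's preferences. As a result, one monotonicity property of
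deferred acceptance, applied once to each phase, yields the whole
theorem. The argument also shows that a hospital loses only by becoming
unmatched.
\end{abstract}

\section{Introduction}

New doctors find residencies in two phases. Hospitals first invite them
to interviews. A clearinghouse then matches the two sides by the
Deferred Acceptance (DA) algorithm of \citet{GS}, with each participant
ranking only those she has met. \citet{MM} ask what happens when doctors
become able to attend more interviews while hospitals offer no more than
before. Their main theorem says that no doctor who was matched gains,
and that an unmatched doctor gains only in special circumstances. They
attribute this to \emph{interview hoarding}.

The obstacle to proving the theorem is that an agent's old and new sets
of interviews need not be nested. She may gain some interviews and lose
others, so the clearinghouse receives two inputs that are awkward to
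compare.

We remove the obstacle by changing the inputs. Let each hospital rank
every doctor it invited, including those who declined. Let each doctor
rank every acceptable hospital that she prefers to all those she
declined, including hospitals that never invited her. Two agents rank
one another exactly when they interview, so the match is unaffected.
These rankings, however, are truncations of the true preferences, and
they are nested. When doctors' capacities rise, their truncations get
longer and the hospitals' get shorter.

We then need only one property of DA: if proposers ask for more and
receivers accept less, every proposal and every rejection is still made.
Applied to the interview phase, it tells us how the truncations move.
Applied to the match, it gives the theorem.

\subsection{Related Literature}

The model and Theorem~\ref{thm:main} are due to \citet{MM}, who adapt
the two-phase process of \citet{EGWY}. Theirs is the only earlier proof
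that we know of.\footnote{Our descriptions and numbering refer to the
arXiv version of their paper. We have not compared it with the proof as
printed in the journal.} It has four lemmas. The first considers an
earliest rejection in the interview phase. The second and third describe
which interviews can be gained and lost. The fourth and longest uses
these descriptions in a round-by-round comparison of the two matches,
checking at each step that the relevant interviews survive. A final
argument treats matched and unmatched doctors separately.

Our proof has one lemma and one induction. That lemma does the work of
both their first and their fourth. Because we pass to truncations, we
never track which interviews survive or in which round a move is made,
and we do not divide doctors into cases. The doctor-optimal interview
matching, for which they give a further induction, is covered by the
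same lemma (Appendix~\ref{app:doctor}).

Both of our ingredients have classical roots. Lemma~\ref{lem:mono} is a
version of the comparative statics of DA, which \citet{GSo} developed
for extensions of preference lists, \citet{Crawford} for entry, and
\citet{CY} for expansions of choice rules. \citet{MM} themselves cite
the entry result as the intuition for their interview lemmas. We prove
the version we need. Describing a stable matching by what each side is
willing to accept, with the matching as the overlap, is the idea behind
the fixed-point approach of \citet{Adachi}, \citet{Fleiner}, and
\citet{HM}. Our contribution is to use this description of the first
phase as the input to the second.

\subsection{Motivating Example}\label{sec:example}

We illustrate the change of inputs in the market of Example~1 of
\citet{MM}. Three doctors all rank the hospitals in the order
$h_1,h_2,h_3$, and three hospitals all rank the doctors in the order
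$d_1,d_2,d_3$. Everyone is acceptable. Each hospital can hold two
interviews, and each doctor's capacity rises from one to two.

Before the increase, $d_1$ and $d_2$ decline $h_2$ and $h_3$. Both
hospitals turn to $d_3$, who declines $h_3$. After the increase, $d_1$
and $d_2$ decline only $h_3$, which then interviews $d_3$. The
interviews, and the truncations described above, are as follows.
\[
\begin{array}{l|ccc|ccc}
 & d_1 & d_2 & d_3 & h_1 & h_2 & h_3\\
\hline
\text{interviews before} & h_1 & h_1 & h_2 & d_1d_2 & d_3 & \varnothing\\
\text{interviews after} & h_1h_2 & h_1h_2 & h_3 & d_1d_2 & d_1d_2 & d_3\\
\hline
\text{truncation before} & h_1 & h_1 & h_1h_2 & d_1d_2 & d_1d_2d_3 & d_1d_2d_3\\
\text{truncation after} & h_1h_2 & h_1h_2 & h_1h_2h_3 & d_1d_2 & d_1d_2 & d_1d_2d_3
\end{array}
\]
The old and new interviews of $d_3$ are disjoint, as are those of $h_2$.
In contrast, every doctor's truncation grows and every hospital's weakly
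shrinks. In the final match, $d_1$ stays at $h_1$, $d_3$ falls from
$h_2$ to $h_3$, and $d_2$, who was unmatched, obtains $h_2$, a hospital
she had declined.

\section{The Model}\label{sec:model}

There are finite sets $D$ of \textbf{doctors} and $H$ of
\textbf{hospitals}. Each agent $i$ has a strict preference $P_i$ over
the agents on the other side and being unmatched, which we write as $i$.
Agent $j$ is \textbf{acceptable} to $i$ if $j\pref{i}i$. A
\textbf{matching} $\mu$ is a set of disjoint doctor-hospital pairs. We
write $\mu(i)$ for $i$'s partner, with $\mu(i)=i$ if there is none. A
pair $(d,h)$ with $h\pref{d}\mu(d)$ and $d\pref{h}\mu(h)$
\textbf{blocks} $\mu$. If all partners are acceptable and no pair
blocks, then $\mu$ is \textbf{stable}.

A \textbf{list} for $i$ is a set $L_i$ of acceptable agents, ordered by
$P_i$. It is a \textbf{truncation} if $i$ prefers everyone on it to
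every potential partner who is not on it.\footnote{This is narrower than
the usage of \citet{EGWY}, whose ``interview-truncated'' preferences may
have gaps.}

In \textbf{DA}, one side proposes and the other receives. Each agent $i$
has a list $L_i$ and a capacity $q_i$. A proposer $p$ keeps proposals
out to the best $q_p$ agents on $L_p$ who have not rejected $p$. A
receiver $r$ holds the best $q_r$ proposals from agents on $L_r$ and
rejects the rest. Thus the algorithm alternates between two kinds of
\textbf{move}:
\begin{itemize}
\item[(P)] $p$ proposes to $r$ once $r\in L_p$ and fewer than $q_p$ of
  the agents above $r$ on $L_p$ have not rejected $p$.
\item[(R)] $r$ rejects $p$ once $p$ has proposed to $r$ and either
  $p\notin L_r$ or at least $q_r$ of the agents above $p$ on $L_r$ have
  proposed to $r$.
\end{itemize}
It stops when neither rule calls for a new move. Its outcome is the set
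of proposals that are made and not rejected. In particular, with unit
capacities, a proposer obtains the best agent on her list who does not
reject her, and a receiver obtains the best agent on its list who
proposes to it, whenever there is such an agent.

Given \textbf{interview capacities} $\iota=(\iota_h)_{h\in H}$ and
$\kappa=(\kappa_d)_{d\in D}$, the market runs as follows.
\begin{description}
\item[Phase 1:] Hospitals propose in DA, with capacities
  $(\iota,\kappa)$ and with all acceptable agents listed. We call these
  proposals \textbf{invitations} and say that a rejected invitation is
  \textbf{declined}. The outcome is the \textbf{interview matching}
  $\nu$, and $\nu(i)$ is the set of agents with whom $i$
  interviews.\footnote{This is the hospital-optimal pairwise stable
  interview matching. Like \citet{MM}, we work with the algorithm that
  computes it.}
\item[Phase 2:] Doctors propose in DA, with unit capacities and with
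  lists $\nu(i)$. The outcome is the
  \textbf{\boldmath$(\iota,\kappa)$-matching}.
\end{description}

We use one textbook result. With unit capacities, DA yields the matching
that every proposer weakly prefers to all others that are stable for the
submitted lists, unlisted agents being treated as unacceptable
(\citealp[Theorem~2]{GS}; \citealp[Theorem~2.12]{RS}). Only agents who
list one another can be matched or can block. Hence
\emph{unreciprocated entries do not affect the outcome}.

\section{Welfare Impact on Doctors}\label{sec:main}

Fix $\iota$, and fix $\kappa$ and $\kappa'$ with $\kappa'_d\geq\kappa_d$
for every doctor $d$. Write $\nu$ and $\mu$ for the outcomes of the two
phases under $(\iota,\kappa)$, and $\nu'$ and $\mu'$ for those under
$(\iota,\kappa')$.

\begin{theorem}[\citealp{MM}]\label{thm:main}
Let $d$ be a doctor with $\mu'(d)\pref{d}\mu(d)$, and let $h=\mu'(d)$.
Then
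\begin{itemize}
\item[(i)] $\mu(d)=d$;
\item[(ii)] $(d,h)$ blocks $\mu$; and
\item[(iii)] under $\kappa$, $h$ invites $d$, she declines, and
  $g\pref{d}h$ for every $g\in\nu(d)$.
\end{itemize}
\end{theorem}

In words, a doctor who gains had turned down a hospital that would have
preferred her to its match, in favor of interviews that all came to
nothing.\footnote{The formal statement in the arXiv version has $\mu(d)$
where (iii) has $h=\mu'(d)$. We state the stronger form, which is the
one their proof gives. Appendix~\ref{app:regret} treats a counterfactual
reading of (iii).} Their corollary is immediate from (ii).

\begin{corollary}
If $\mu$ is stable, then no doctor prefers $\mu'$ to $\mu$.
\end{corollary}

The proof uses the following lemma twice.

\begin{lemma}\label{lem:mono}
Consider two runs of DA with the same proposing side, in which all lists
are truncations. Suppose that, from the first run to the second, each
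proposer's list and capacity weakly grow and each receiver's list and
capacity weakly shrink. Then every move of the first run is made in the
second.
\end{lemma}

\begin{proof}
Let $q$ denote the capacities in the first run. Take a move of that run
and assume, by induction, that the second run makes all the earlier
ones. It suffices to show that the condition for this move holds at the
end of the second run. Note that the agents above a given entry are the
same on every truncation that contains it.

Suppose $p$ proposes to $r$. Then $r$ is on both of $p$'s lists, and
fewer than $q_p$ of the agents above $r$ fail to reject $p$ in the
second run. As $p$'s capacity there is at least $q_p$, (P) applies.

Suppose $r$ rejects $p$. Then $p$ proposes to $r$ in the second run. If
$p$ is not on $r$'s second list, (R) applies. Otherwise $p$ is on both
of $r$'s lists, so at least $q_r$ agents above $p$ had proposed to $r$,
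and they do so in the second run. As $r$'s capacity there is at most
$q_r$, (R) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Replace interviews by truncations.} In Phase~1 under
$\kappa$, define for every hospital $g$ and every doctor $e$
\begin{align*}
L_g&=\{\text{doctors whom $g$ invites}\},\\
L_e&=\{\text{acceptable hospitals that $e$ prefers to all those she declines}\}.
\end{align*}
The first is a truncation by (P), and the second by its definition. By
(R), an invitation that a doctor keeps is acceptable and better than all
those she declines. So $e$ keeps an invitation from $g$ exactly when
$g\in L_e$. That is,
\begin{equation}\label{eq:mutual}
g\in\nu(e)\iff e\in L_g\text{ and }g\in L_e.
\end{equation}
The lists $L$ therefore add only unreciprocated entries to the lists
$\nu$, and running Phase~2 on $L$ yields $\mu$. Call this run the
\emph{old match}. Define $L'$ from $\kappa'$ in the same way. Running
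Phase~2 on $L'$, the \emph{new match}, yields $\mu'$.

\medskip
\emph{Step 2: Apply the lemma to each phase.} In Phase~1, going from
$\kappa'$ to $\kappa$ shrinks the receivers' capacities. By
Lemma~\ref{lem:mono}, every invitation made under $\kappa'$ is made
under $\kappa$, and every invitation declined under $\kappa'$ is
declined under $\kappa$. Hence
\begin{equation}\label{eq:nested}
L'_g\subseteq L_g\text{ for all }g\in H
\quad\text{and}\quad
L_e\subseteq L'_e\text{ for all }e\in D.
\end{equation}
Doctors propose in Phase~2, so by \eqref{eq:nested} and
Lemma~\ref{lem:mono},
\begin{equation}\label{eq:moves}
\text{every move of the old match is made in the new match.}
\end{equation}

\medskip
\emph{Step 3: Read off the conclusions.} Since $d$ prefers $h=\mu'(d)$
to $\mu(d)$, which is no worse than being unmatched, $h$ is a hospital.
It does not reject $d$ in the new match, so by \eqref{eq:moves} it does
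not reject her in the old one. Yet she ends the old match with something
worse than $h$. Therefore $h\notin L_d$.

As $L_d$ is a truncation, every $g\in\nu(d)\subseteq L_d$ satisfies
$g\pref{d}h\pref{d}\mu(d)$. In particular $\mu(d)\notin\nu(d)$, which
gives (i). Since $d\in L'_h\subseteq L_h$, hospital $h$ invites $d$
under $\kappa$, and since $h\notin L_d$, she declines. This completes
(iii).

Finally, if $\mu(h)$ is a doctor, then by \eqref{eq:moves} she proposes
to $h$ in the new match, where $h$ chooses $d$ instead. So
$d\pref{h}\mu(h)$. The same holds if $\mu(h)=h$, because $d$ is
acceptable to $h$. This gives (ii).
\end{proof}

\section{Welfare Impact on Hospitals}

\citet{MM} observe that some hospitals may gain while others lose, and
they study hospitals' welfare by simulation. Statement \eqref{eq:moves}
yields a counterpart of Theorem~\ref{thm:main} for this side of the
market.

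\begin{proposition}\label{prop:hospitals}
Let $h$ be a hospital with $\mu(h)\pref{h}\mu'(h)$, and let $d=\mu(h)$.
Then $\mu'(h)=h$, the pair $(d,h)$ blocks $\mu'$, and $h$ does not
invite $d$ under $\kappa'$.
\end{proposition}

That is, every hospital that fills its position after the increase is at
least as well off as before.

\begin{proof}
Since $\mu'(h)$ is no worse than being unmatched, $d$ is a doctor. She
proposes to $h$ in the old match, and so in the new one. Yet $h$ ends
the new match with something worse than $d$. Therefore $d\notin L'_h$:
she is not invited under $\kappa'$. Everyone on the truncation $L'_h$ is
then better than $d$, and so better than $\mu'(h)$. Hence $\mu'(h)=h$.
In the new match, $d$ proposes to $h$ only after all better hospitals
have rejected her, and $h$ rejects her too. So $h\pref{d}\mu'(d)$, and
$(d,h)$ blocks $\mu'$.
\end{proof}

\section{Conclusion}

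In this model, interviews affect the match only by fixing the point at
which each agent cuts off her preferences. Giving doctors more capacity
makes them less selective and makes hospitals more selective. Both
changes preserve every rejection in the match, so a doctor can gain only
by matching below her old cutoff. That is an improvement only if she was
unmatched.

\appendix

\section{Doctor-proposing Interviews}\label{app:doctor}

\citet{MM} also prove their theorem when doctors propose in Phase~1. The
statement is the same, except that ``$h$ invites $d$, she declines''
becomes ``$d$ does not ask $h$ for an interview.''

To cover this case, exchange the two sides in the definitions of Step~1.
Now $L_e$ consists of the hospitals to which $e$ proposes, and $L_g$ of
the acceptable doctors whom $g$ prefers to all those it rejects. These
are truncations, and \eqref{eq:mutual} holds for the same reason as
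before. Going from $\kappa$ to $\kappa'$ raises the proposers'
capacities, so by Lemma~\ref{lem:mono} every Phase~1 move under $\kappa$
is made under $\kappa'$. This gives \eqref{eq:nested}, and hence
\eqref{eq:moves}. Step~3 is unchanged, with $h\notin L_d$ now saying
that $d$ does not ask $h$ for an interview.

\section{A Counterfactual Reading of Regret}\label{app:regret}

\citet{MM} describe (iii) as regret, and a footnote of theirs explains
this as meaning that the doctor would have matched with the hospital had
she not declined it. We verify this in the following form: for $d$ and
$h$ as in Theorem~\ref{thm:main}, if the interview $(d,h)$ is added to
$\nu$ and the other interviews are left alone, then Phase~2 matches $d$
with $h$.

Since $d\in L_h$, we may run Phase~2 on the lists $L$ with $h$ appended
to the bottom of $L_d$. This run agrees with the old match until every
hospital on $L_d$ has rejected $d$, which happens because $\mu(d)=d$.
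She then proposes to $h$. That proposal is a move of the new match.
Every other move follows from earlier ones by (P) or (R) with the lists
$L$. So the induction in Lemma~\ref{lem:mono} shows that every move of
this run is made in the new match. In particular, $h$ never rejects $d$.

\end{document}
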